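\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\X}{\mathbb X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\arm}{\mathsf a}
\newcommand{\leg}{\mathsf l}
\newcommand{\sv}[1]{\langle #1\rangle}

\title{Cluster factorizations of symmetric Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We group the variables of a quasistaircase Macdonald polynomial into clusters of arbitrary sizes. We determine when the result vanishes, all its factors in two variables, and when it is a product of such factors. This proves the third clustering conjecture of Bernevig and Haldane. We also prove a Macdonald analogue of the clustering theorem of Berkesch Zamaere, Griffeth and Sam.
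\end{abstract}

\section{Introduction}

Jack polynomials with parameter $\alpha=-m/p$ serve as model wave functions for the fractional quantum Hall effect \cite{BH1}. What matters there is their behavior when several variables coincide. Bernevig and Haldane \cite{BH2} conjectured three clustering properties of this kind. Berkesch Zamaere, Griffeth and Sam \cite{BGS} proved the first one and the divisibility part of the second. After the work of Baratta and Forrester \cite{BF} and of Dunkl and Luque \cite{DL}, Colmenarejo, Dunkl and Luque \cite{CDL} completed the second one by factorizing quasistaircase Macdonald polynomials at $t^mq^p=1$. Nonsymmetric quasistaircases were studied afterwards in \cite{CD,CDL2}. The main formula of \cite{CDL} allows only one cluster with $m$ or more variables. The third property involves several such clusters and, as far as we know, has remained open. So has the Macdonald analogue of \cite{BGS}, which is asked for in both \cite{BGS} and \cite{CDL}.

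Here we treat all cluster sizes and all admissible specializations, with $m$ and $p$ not necessarily coprime. Theorem \ref{product} is a product formula, with an explicit constant, for any number of large clusters. It contains the main theorem of \cite{CDL} and the third conjecture. Theorem \ref{all} finds, for every list of cluster sizes, whether the polynomial vanishes and what its factors in two variables are. Theorem \ref{classif} lists the cases in which no other factor remains, so no further product formula of this type exists for these polynomials. The divisibility on which these results rest holds for every Macdonald polynomial that has no pole at the specialization (Theorem \ref{div}).

The plan is the following. Section \ref{back} collects the facts we need on Macdonald polynomials, and Section \ref{clust} states the three conjectures. Section \ref{generic} computes a leading coefficient for generic $(q,t)$, and Section \ref{spec} deals with the specialization. Section \ref{wheels} proves a vanishing theorem for several wheels and deduces the divisibility. The factorizations are in Section \ref{fact}. In Section \ref{concl} we pass to Jack polynomials, where we also obtain exact orders of vanishing without the highest weight condition.

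\section{Background}\label{back}

\subsection{Partitions and virtual alphabets}

When we work with $N$ variables, a partition $\lambda=[\lambda_1,\dots,\lambda_N]$ is padded with zeros, and its \emph{spectral vector} $\sv\lambda$ has entries $\sv\lambda_i=q^{\lambda_i}t^{N-i}$. The dominance order is denoted by $\preceq$. A cell $\square=(i,j)$ of $\lambda$ has arm $\arm=\lambda_i-j$ and leg $\leg=\lambda'_j-i$. We set
\[
H_\lambda=\prod_{\square\in\lambda}(1-q^{\arm}t^{\leg+1}),\qquad
b_\lambda(\square)=\frac{1-q^{\arm}t^{\leg+1}}{1-q^{\arm+1}t^{\leg}}.
\]

We use $\Lambda$-ring notation. Power sums are additive in the alphabet, and the $k$th power sum of $\frac{1-z}{1-t}y$ is $\frac{1-z^k}{1-t^k}y^k$. We write $[n]=\frac{1-t^n}{1-t}$ and call the alphabet $[n]y=\{y,ty,\dots,t^{n-1}y\}$ a \emph{string} of length $n$. It is the $t$-analogue of a cluster $ny$ of $n$ equal variables.

\subsection{Macdonald and Jack polynomials}

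Let $P_\lambda$ be the monic symmetric Macdonald polynomial. We use the following facts. Equation numbers refer to \cite[Chapter VI]{Mac}.

\begin{itemize}
\item[(M1)] The generating function $D_N(z)$ of the Macdonald operators acts on the monomial basis by a matrix with polynomial entries, triangular for $\preceq$. The polynomial $P_\lambda$ is its monic eigenfunction with eigenvalue $\prod_i(1+z\sv\lambda_i)$.

\item[(M2)] The coefficients of $H_\lambda P_\lambda$ are polynomials in $q$ and $t$ \cite{Knop,Sahi}.

\item[(M3)] By (6.17) and (6.11),
\begin{align*}
P_\lambda\Big(\frac{1-z}{1-t}\Big)&=\frac1{H_\lambda}\prod_{(i,j)\in\lambda}(t^{i-1}-q^{j-1}z),\\
P_\lambda(\sv0)&=t^{\sum_i(i-1)\lambda_i}\prod_{1\le i<j\le N}\ \prod_{k=0}^{\lambda_i-\lambda_j-1}\frac{1-q^kt^{j-i+1}}{1-q^kt^{j-i}}.
\end{align*}

\item[(M4)] By (6.6), $P_\lambda(\sv\mu)/P_\lambda(\sv0)=P_\mu(\sv\lambda)/P_\mu(\sv0)$.

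\item[(M5)] By (7.9$'$), (7.13$'$) and (6.24), we have $P_\lambda(\X+\mathbb Y)=\sum_{\nu\subseteq\lambda}P_{\lambda/\nu}(\X)P_\nu(\mathbb Y)$ and $P_{\lambda/\nu}=\sum_T\psi_Tx^T$. The last sum runs over the semistandard tableaux of shape $\lambda/\nu$. The weight $\psi_T$ is a product over the horizontal strips $\kappa/\eta$ of $T$. Each strip contributes $b_\eta(\square)/b_\kappa(\square)$ for every cell $\square$ whose row meets the strip and whose column does not.
\end{itemize}

The monic Jack polynomial $P^{(\alpha)}_\lambda$ is the limit of $P_\lambda$ for $q=t^\alpha$ and $t\to1$, when $\alpha>0$. Hence the polynomials in (M2) vanish to order at least $|\lambda|$ at $q=t=1$. It follows that the limit formula holds for every real $\alpha$ such that $\prod_{\square\in\lambda}(\alpha\arm+\leg+1)\ne0$.

\section{Clustering properties of Jack polynomials}\label{clust}

Throughout the paper $\ell\ge1$ and $p\ge1$ are fixed integers, and $m=\ell+1$. For $d,N\ge0$, put
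\[
M=\max(0,\,N-md-\ell).
\]
We call $\lambda=[\lambda_1,\dots,\lambda_N]$ \emph{$(d,N)$-admissible} if it has exactly $M$ nonzero parts, all at least $p(d+1)+1$, and if $\lambda_i-\lambda_{i+\ell}\ge p+1$ whenever $i+\ell\le M$. The smallest such partition is the \emph{quasistaircase} $\Lambda(d,N)$, whose nonzero parts are
\[
\Lambda(d,N)_i=pd+(p+1)\Big\lceil\frac{M+1-i}{\ell}\Big\rceil\qquad(1\le i\le M).
\]
In the notation of \cite{CDL}, this is $QS(\ell,k;p+1,pd;\beta)$ with $M=\beta\ell+k$. It labels a highest weight polynomial \cite{JL}. The parameters $(k,r,s)$ of \cite{BH2} are our $(\ell,p+1,d+1)$.

Let $m$ and $p$ be coprime, let $\alpha=-m/p$, and let $\lambda$ be $(d,N)$-admissible. Denote by $\X$ the alphabet of the variables left free, and by $n$ its size. The conjectures of \cite[Section III]{BH2} read as follows.

\begin{enumerate}
\item \textbf{First property.} The polynomial $P^{(\alpha)}_\lambda(my_1+\dots+my_d+\ell y+\X)$ is divisible by $\prod_{x\in\X}(y-x)^{p+1}$.

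\item \textbf{Second property.} The polynomial $P^{(\alpha)}_\lambda((md+\ell)y+\X)$ is divisible by $\prod_{x\in\X}(y-x)^{p(d+1)+1}$. For $\lambda=\Lambda(d,N)$, the quotient is proportional to $P^{(\alpha)}_{\Lambda(0,n)}(\X)$.

\item \textbf{Third property.} For some constant $K$,
\begin{multline}\label{third}
P^{(\alpha)}_{\Lambda(d,N)}\big((2\ell+1)(y_1+\dots+y_d)+\X\big)\\
=K\prod_{a<b}(y_a-y_b)^{\ell(3p+1)}\prod_{a}\prod_{x\in\X}(y_a-x)^{2p+1}\;P^{(\alpha)}_{\Lambda(0,n)}(\X).
\end{multline}
\end{enumerate}

\section{Leading coefficients for generic $(q,t)$}\label{generic}

The next result is close in spirit to the computation of the leading term of a super Macdonald polynomial by Sergeev and Veselov \cite{SV}. We need the exact constant.

\begin{proposition}\label{lead}
Let $e,f\ge0$, and let $\lambda$ have $M$ nonzero parts, all greater than $f$. Let $\nu$ consist of the cells $(i,j)\in\lambda$ with $i\le e$ or $j\le f$. Let $\mu=[\lambda_{e+1}-f,\dots,\lambda_M-f]$, which is empty if $M\le e$. Then
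\[
P_\lambda\Big(\frac{1-t^eq^{-f}}{1-t}\,y+\X\Big)=C\,y^{|\lambda|-|\mu|}P_\mu(\X)+(\text{terms of lower degree in }y),
\]
where
\begin{equation}\label{C}
C=\prod_{\substack{(i,j)\in\lambda\\ i\le e}}\frac{t^{i-1}-q^{j-1-f}t^e}{1-q^{\lambda_i-j}t^{\nu'_j-i+1}}\
\prod_{i=e+1}^{M}\prod_{j=1}^{f}\frac{-q^{j-1-f}t^e\,(1-q^{\lambda_i-j+1}t^{M-i})}{1-q^{\lambda_i-j}t^{M-i+1}}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\mathbb A=\frac{1-t^eq^{-f}}{1-t}$. By (M3), $P_\kappa(\mathbb A)=0$ if $\kappa$ contains the cell $(e+1,f+1)$. Every other $\kappa\subseteq\lambda$ is contained in $\nu$. By (M5), the left side is therefore $y^{|\nu|}P_\nu(\mathbb A)P_{\lambda/\nu}(\X)$ plus lower terms.

The shape $\lambda/\nu$ is a translate of $\mu$. In the weight of a tableau of this shape, the cells of $\lambda/\nu$ contribute exactly what they contribute for the shape $\mu$. The only other cells involved are those of the rectangle $Q=\{(i,j):e<i\le M,\ j\le f\}$. Their columns never meet a strip, so their contributions telescope. Hence
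\[
P_{\lambda/\nu}=P_\mu\prod_{\square\in Q}\frac{b_\nu(\square)}{b_\lambda(\square)}.
\]

Now expand $P_\nu(\mathbb A)$ by (M3). The first $e$ rows give the first product in \eqref{C}. The factor of a cell $\square=(i,j)\in Q$, multiplied by $b_\nu(\square)$, is
\[
-q^{j-1-f}t^e\;\frac{1-q^{f-j+1}t^{i-e-1}}{1-q^{f-j+1}t^{M-i}}.
\]
These fractions cancel in the product over $e<i\le M$. Dividing by the $b_\lambda(\square)$ gives the second product in \eqref{C}.
\end{proof}

\section{Specializations of the type $t^mq^p=1$}\label{spec}

\subsection{Admissible specializations}

From now on, $(q,t)\in(\mathbb C^*)^2$ satisfies
\begin{equation}\label{adm}
q^it^j=1\iff(i,j)\in\Z\cdot(p,m).
\end{equation}
In particular, neither $q$ nor $t$ is a root of unity. The specializations $(t,q)=(u^{p/g},\omega_1u^{-m/g})$ of \cite{FJMM,CDL} satisfy \eqref{adm}. Here $g=\gcd(m,p)$, the number $\omega_1^{p/g}$ is a primitive $g$th root of unity, and $u$ is not a root of unity. We say that $P_\lambda$ is \emph{defined} if its coefficients are regular at $(q,t)$.

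\begin{lemma}\label{strip}
Let $\lambda$ be $(d,N)$-admissible. Let $n=md_1+e\le N$, with $0\le d_1\le d$ and $0\le e\le\ell$. Take $\mu$ and $C$ as in Proposition \ref{lead}, with $f=pd_1$. Then $P_\lambda$ is defined in any number of variables, and
\[
P_\lambda([n]y+\X)=C\,y^{|\lambda|-|\mu|}P_\mu(\X)+(\text{terms of lower degree in }y).
\]
None of the binomials in $H_\lambda$ or in \eqref{C} vanishes, so $C$ is finite and nonzero. The partition $\mu$ is $(d-d_1,N-n)$-admissible, and it is the quasistaircase if $\lambda$ is.
\end{lemma}

\begin{proof}
A cell $(i,j)$ of $\lambda$ satisfies $\arm\ge\lambda_i-\lambda_{i+\leg}\ge(p+1)\lfloor\leg/\ell\rfloor$. If $\leg+1$ or $\leg$ equals $hm$ with $h\ge1$, then $\leg\ge h\ell$, so $\arm>hp$. Hence neither $1-q^\arm t^{\leg+1}$ nor $1-q^{\arm+1}t^\leg$ vanishes. In particular $H_\lambda\ne0$, and $P_\lambda$ is defined by (M2).

Up to a monomial, each binomial of \eqref{C} is of one of these two types, or is of the form $1-q^it^j$ with $1\le j\le e<m$. So none vanishes. The partition $\mu$ has $\max(0,M-e)$ nonzero parts, and the assertions on $\mu$ follow from the definitions. Finally $t^eq^{-f}=t^n$, so Proposition \ref{lead} specializes to the stated formula.
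\end{proof}

\subsection{Flat intervals and tame partitions}

Let $\lambda=[\lambda_1,\dots,\lambda_N]$ be any partition. An interval $[i,j]\subseteq[1,N]$ with $hm$ or $hm+1$ elements, $h\ge1$, is \emph{flat} if $\lambda_i-\lambda_j\le hp$. Define
\[
w(\lambda)=\sum_{h\ge1}\big(\#\{\text{flat intervals of size }hm\}-\#\{\text{flat intervals of size }hm+1\}\big).
\]

\begin{lemma}\label{order}
Keep $t$ fixed and let $q$ vary. At the point \eqref{adm}, the function $P_\lambda(\sv0)$ has order $\lfloor N/m\rfloor-w(\lambda)$.
\end{lemma}

\begin{proof}
In (M3), the pair $i<j$ gives a simple zero when $[i,j]$ has $hm$ elements and is not flat. It gives a simple pole when $[i,j]$ has $hm+1$ elements and is not flat. Otherwise it gives neither. For each $h\le N/m$, there is exactly one more interval of size $hm$ than of size $hm+1$.
\end{proof}

We call $\lambda$ \emph{tame} if $[1,N]$ can be cut into consecutive blocks in such a way that an interval of size $hm$ or $hm+1$ is flat if and only if it lies in a block. In that case $w(\lambda)=\sum_B\lfloor|B|/m\rfloor$, summed over the blocks $B$.

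\begin{lemma}\label{tame}
If $\lambda$ is tame, then $P_\lambda(x_1,\dots,x_N)$ is defined.
\end{lemma}

\begin{proof}
Let $\kappa\preceq\lambda$, and suppose that $\sv\kappa_i=\sv\lambda_{\sigma(i)}$ for a permutation $\sigma$. By (M1), it suffices to prove that $\kappa=\lambda$. Put $\theta_j=\lambda_j+pj/m$. By \eqref{adm}, we have $\sigma(i)\equiv i\pmod m$ and $\kappa_i+pi/m=\theta_{\sigma(i)}$.

Suppose that $\sigma(i+1)$ lies in an earlier block than $\sigma(i)$. The interval $[\sigma(i+1),\sigma(i)]$ has $hm$ elements for some $h\ge1$. The inequality $\kappa_{i+1}\le\kappa_i$ reads $\lambda_{\sigma(i+1)}-\lambda_{\sigma(i)}\le hp$. So this interval is flat, a contradiction. Therefore $\sigma$ preserves every block.

Inside a block the intervals $[j,j+m]$ are flat, that is, $\theta_j\le\theta_{j+m}$. Thus $\sigma$ only permutes indices within sets on which $\theta$ is weakly increasing. It follows that $\sum_{i\le k}\theta_{\sigma(i)}\ge\sum_{i\le k}\theta_i$ for all $k$. This means $\kappa\succeq\lambda$.
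\end{proof}

The partitions in the next lemma are those of \cite[Theorem 1.1]{BGS}. They include the nonzero $(d,N)$-admissible partitions.

\begin{lemma}\label{bgs}
Let $M=N-md-\ell\ge1$, and suppose that
\begin{align*}
\lambda_i-\lambda_{i+\ell}&\ge p+1&&\text{for }i\le M-\ell,\\
\lambda_i-\lambda_{i+\ell}&\ge p(d+1)+1&&\text{for }M-\ell<i\le M,\\
\lambda_i-\lambda_{i+m}&\le p&&\text{for }M<i\le N-m.
\end{align*}
Then $\lambda$ is tame and $w(\lambda)=d$.
\end{lemma}

\begin{proof}
Take as blocks $\{1\},\dots,\{M\}$ and $B=[M+1,N]$, so that $|B|=md+\ell$. The intervals of size $hm+1$ in $B$ are flat. An interval of size $hm$ in $B$ extends to one of them, so it is flat too.

It remains to prove that $\lambda_i-\lambda_j>hp$ for $i\le M$ and $j=i+hm-1\le N$. Note that $j\ge i+h\ell$, and put $k=\lfloor(M-i)/\ell\rfloor$. If $h\le k$, then $\lambda_i-\lambda_j\ge h(p+1)$. If $h>k$, then
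\[
\lambda_i-\lambda_j\ge k(p+1)+p(d+1)+1>p(k+d+1).
\]
Moreover $hm\le M-i+m(d+1)<m(k+d+2)$, so $h\le k+d+1$.
\end{proof}

\section{Several wheels}\label{wheels}

\subsection{The vanishing theorem}

Following Feigin, Jimbo, Miwa and Mukhin \cite{FJMM}, a \emph{wheel} is a set of $m$ coordinates of the form
\[
\{yq^{\eta_1}t^{m-1},\,yq^{\eta_2}t^{m-2},\dots,\,yq^{\eta_m}\},\qquad y\ne0,\quad p\ge\eta_1\ge\dots\ge\eta_m\ge0,
\]
where the $\eta_i$ are integers. We call $\eta$ its shape. A string of length $n$ contains $\lfloor n/m\rfloor$ disjoint wheels.

The case of one wheel is treated in \cite{FJMM}, and the ideals defined by several wheels go back to Kasatani \cite{Kas}. The method below, which compares orders of vanishing in (M4), is the one that Kasatani, Miwa, Sergeev and Veselov \cite{KMSV} used for two wheels at $t^2q=1$.

\begin{theorem}\label{multi}
If $P_\lambda(x_1,\dots,x_N)$ is defined, it vanishes at every point that contains more than $w(\lambda)$ disjoint wheels. If $\lambda$ is tame, it is nonzero at some point that contains $w(\lambda)$ disjoint wheels.
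\end{theorem}

\begin{proof}
Let $s>w(\lambda)$ with $sm\le N$, and fix shapes $\eta^1,\dots,\eta^s$. Put $c=s+N-sm$. Choose integers $k_1,\dots,k_c$ with $k_c\ge0$ and $k_a-k_{a+1}>(N+1)p$. Let $\mu$ be the concatenation of the blocks $[k_a+\eta^a_1,\dots,k_a+\eta^a_m]$ for $a\le s$, and of the single parts $k_a$ for $a>s$. Then $\mu$ is tame and $w(\mu)=s$. By (M4),
\[
P_\lambda(\sv\mu)=P_\mu(\sv\lambda)\,\frac{P_\lambda(\sv0)}{P_\mu(\sv0)}.
\]
The first factor is regular by Lemma \ref{tame}. The second has order $s-w(\lambda)>0$ by Lemma \ref{order}. So $P_\lambda(\sv\mu)=0$.

The point $\sv\mu$ consists of wheels of the chosen shapes and of $N-sm$ further coordinates. Their parameters $y_1,\dots,y_c$ are the $q^{k_a}$ times fixed powers of $t$. As the $k_a$ vary, the quantities $y_1/y_2,\dots,y_{c-1}/y_c,y_c$ run independently through infinite sets. These points are therefore Zariski dense among all the configurations of these shapes. This proves the first assertion.

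For the second, substitute for each block $B$ a string $[\,|B|\,]y_B$, and let $\lambda_B$ be the partition formed by the parts of $\lambda$ in $B$. Apply Proposition \ref{lead} with $f=0$ to the blocks in turn. The lexicographic leading coefficient is $\prod_BP_{\lambda_B}([\,|B|\,])$. It is nonzero by Lemma \ref{order}, since $w(\lambda_B)=\lfloor|B|/m\rfloor$.
\end{proof}

\subsection{Divisibility}

A \emph{pattern} is a sequence $\mathbf n=(n_1,\dots,n_c)$ of positive integers with sum $N$. We write
\[
n_a=md_a+e_a\quad(0\le e_a\le\ell),\qquad D=\sum_ad_a,\qquad \epsilon_{ab}=\max(0,e_a+e_b-\ell).
\]
The polynomial that we study is
\[
F_\lambda^{\mathbf n}=P_\lambda\big([n_1]y_1+\dots+[n_c]y_c\big).
\]
A free variable is a string of length one, so every cluster specialization has this form. For $a<b$, set
\begin{equation}\label{R}
R_{ab}=\prod_{i=0}^{\epsilon_{ab}-1}\ \prod_{j=0}^{p(d_a+d_b+1)}\big(y_a-t^{n_b-i}q^jy_b\big).
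\end{equation}
The factors of $R_{ab}$ are distinct, by \eqref{adm} and because $\epsilon_{ab}<m$.

\begin{theorem}\label{div}
Suppose that $P_\lambda(x_1,\dots,x_N)$ is defined. If $D>w(\lambda)$, then $F^{\mathbf n}_\lambda=0$. If $D=w(\lambda)$, then $\prod_{a<b}R_{ab}$ divides $F^{\mathbf n}_\lambda$.
\end{theorem}

\begin{proof}
The strings contain $D$ disjoint wheels, so the first assertion follows from Theorem \ref{multi}. For the second, let $y_a=t^{n_b-i}q^jy_b\ne0$, with $i$ and $j$ as in \eqref{R}. It suffices to find $d_a+d_b+1$ disjoint wheels in $[n_a]y_a+[n_b]y_b$.

Write $j=ph_a+p(d_b-h_b)+j'$, with $0\le h_a\le d_a$, $0\le h_b\le d_b$ and $0\le j'\le p$. Put $z_a=t^{mh_a}y_a$ and $z_b=t^{mh_b}y_b$. Since $t^m=q^{-p}$, we have $z_a=t^{e_b-i}q^{j'}z_b$.

The string $[n_a]y_a$ is the union of $[e_a]z_a$ and of $d_a$ strings of length $m$, and likewise for $b$. This gives $d_a+d_b$ wheels. As $i+m-e_b\le e_a$, the string $[e_a]z_a$ contains
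\[
[m-e_b]\,t^iz_a=[m-e_b]\,t^{e_b}q^{j'}z_b.
\]
Together with $[e_b]z_b$, this forms one more wheel.
\end{proof}

\begin{example}
Take $\lambda$ as in Lemma \ref{bgs}. Form a string $[mk-1]y$, any strings whose lengths are multiples of $m$ and add up to $m(d+1-k)$, and leave the remaining variables $\X$ free. The result is divisible by
\[
\prod_{x\in\X}\prod_{j=0}^{pk}(y-tq^jx).
\]
When the other strings all have length $mk$, this is the Macdonald analogue of \cite[Theorem 1.1]{BGS}.
\end{example}

\section{Factorizations for arbitrary clusters}\label{fact}

In this section $\lambda$ is a nonzero $(d,N)$-admissible partition. Thus $M=N-md-\ell\ge1$, and $w(\lambda)=d$ by Lemma \ref{bgs}. By a \emph{binary} polynomial we mean a nonconstant polynomial that involves at most two of the variables $y_a$.

\subsection{Vanishing and binary factors}

\begin{theorem}\label{all}
Let $\mathbf n$ be any pattern.
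\begin{enumerate}
\item We have $F^{\mathbf n}_\lambda=0$ if and only if $D>d$.
\item If $D<d$, then $F^{\mathbf n}_\lambda$ has no binary factor.
\item If $D=d$, then $F^{\mathbf n}_\lambda=G\prod_{a<b}R_{ab}$ for a polynomial $G$. If $\lambda=\Lambda(d,N)$, then $G$ has no binary factor.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{div} gives the vanishing for $D>d$ and the divisibility for $D=d$. Let $D\le d$, which forces $c\ge2$. Then Lemma \ref{strip} can be applied to the strings one after another, in any order. Applied to all of them, it shows that the lexicographic leading coefficient of $F^{\mathbf n}_\lambda$ is a product of nonzero constants \eqref{C}. This proves the first part.

Now fix $a<b$, and apply the lemma to all the other strings. We find that the lexicographic leading coefficient of $F_\lambda^{\mathbf n}$ with respect to the other variables is a nonzero multiple of
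\begin{equation}\label{two}
P_\mu([n_a]y_a+[n_b]y_b).
\end{equation}
Here $\mu$ is $(d',n_a+n_b)$-admissible, with $d'=d-D+d_a+d_b$. It has
\[
\max\big(0,\ e_a+e_b-\ell-m(d-D)\big)
\]
nonzero parts. The polynomial \eqref{two} is nonzero, and every factor of $F^{\mathbf n}_\lambda$ that involves only $y_a$ and $y_b$ divides it.

If $D<d$, then $\mu=0$, because $e_a+e_b-\ell<m$. So there is no such factor. If $D=d$ and $\lambda=\Lambda(d,N)$, then $\mu$ is the rectangle with $\epsilon_{ab}$ parts equal to $p(d_a+d_b+1)+1$. So \eqref{two} has the same degree as $R_{ab}$, and $G$ has no such factor.
\end{proof}

\subsection{The product formula}

\begin{theorem}\label{product}
Let $d=d_1+\dots+d_c$ with $c\ge1$ and $d_a\ge0$, and let $n_a=md_a+\ell$. Let $\X$ consist of $n\ge0$ variables, and let $N=n+\sum_an_a$. Then
\begin{multline*}
P_{\Lambda(d,N)}\Big(\sum_{a}[n_a]y_a+\X\Big)
=K\prod_{a<b}\ \prod_{i=0}^{\ell-1}\ \prod_{j=0}^{p(d_a+d_b+1)}\big(y_a-t^{n_b-i}q^jy_b\big)\\
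\times\prod_{a}\prod_{x\in\X}\prod_{j=0}^{p(d_a+1)}\big(y_a-tq^jx\big)\;P_{\Lambda(0,n)}(\X).
\end{multline*}
The constant is $K=C_1\cdots C_c\ne0$, where $C_a$ is given by \eqref{C} with $e=\ell$, $f=pd_a$ and the partition $\Lambda(d_a+\dots+d_c,\ n+n_a+\dots+n_c)$.
\end{theorem}

\begin{proof}
Let $\Pi$ be the product of the linear factors on the right. It divides the left side, by Theorem \ref{div} for the pattern $(n_1,\dots,n_c,1,\dots,1)$. We have $M=(c-1)\ell+n$, so
\[
\deg_{y_a}\Pi=\big(p(d_a+1)+1\big)M+p\ell(d-d_a).
\]
Suppose that $M\ge\ell$. The first $\ell$ parts of $\Lambda(d,N)$ add up to $pd\ell+(p+1)M$. By Lemma \ref{strip}, the degree of the left side in $y_a$ is then at most
\[
pd\ell+(p+1)M+pd_a(M-\ell)=\deg_{y_a}\Pi.
\]
If $M<\ell$, then $c=1$, and the total degree $(p(d+1)+1)M$ of the left side equals $\deg_{y_1}\Pi$.

In both cases the quotient by $\Pi$ does not depend on the $y_a$. For the lexicographic order $y_1>\dots>y_c$, the leading coefficient of $\Pi$ is $1$. That of the left side is $KP_{\Lambda(0,n)}(\X)$, by Lemma \ref{strip}.
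\end{proof}

For quasistaircases, the shifted Macdonald polynomial is proportional to the homogeneous one \cite[Corollary 7.2]{CDL}. The main factorization \cite[Theorem 7.3]{CDL} is therefore the case of Theorem \ref{product} in which at most one $d_a$ is nonzero and $n\le\ell$.

\begin{example}\label{ex64}
Let $\ell=p=1$, so that $q=t^{-2}$. For $d_1=d_2=1$ and $n=1$, we obtain
\[
P_{64}([3]y_1+[3]y_2+x)=K\prod_{j=0}^{3}(y_1-t^{3-2j}y_2)\prod_{j=0}^{2}(y_1-t^{1-2j}x)(y_2-t^{1-2j}x).
\]
\end{example}

\subsection{All the product formulas}

\begin{theorem}\label{classif}
Let $\lambda=\Lambda(d,N)\neq0$. The polynomial $F^{\mathbf n}_\lambda$ is a product of binary polynomials if and only if $D=d$ and one of the following holds:
\begin{enumerate}
\item $c=2$;
\item every $n_a\ge\ell$ is congruent to $\ell$ modulo $m$, and the remaining sizes satisfy
\[
\sum_{n_a<\ell}n_a\le\ell\qquad\text{or}\qquad\sum_{n_a<\ell}(\ell-n_a)\le\ell.
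\]
\end{enumerate}
In these cases $F^{\mathbf n}_\lambda=K\prod_{a<b}R_{ab}$, where $K$ is the product of the constants obtained by applying Lemma \ref{strip} to $n_1,\dots,n_c$ in turn.
\end{theorem}

\begin{proof}
By Theorem \ref{all}, we may assume that $D=d$, and we must decide when $\deg G=0$. The value of $K$ then follows by comparing leading coefficients. We have $\sum_ae_a=M+\ell$ and $|\lambda|=pdM+(p+1)S$, where $S=\sum_{i=1}^M\lceil i/\ell\rceil$. Hence
\[
\deg G=p\sum_ad_a\Delta_a+(p+1)\Delta,
\]
where
\[
\Delta_a=M-\sum_{b\ne a}\epsilon_{ab},\qquad \Delta=S-\sum_{a<b}\epsilon_{ab}.
\]
If $c=2$, then $\epsilon_{12}=M=S$, so $\deg G=0$. Assume from now on that $c\ge3$.

\emph{The terms $\Delta_a$.} We can write
\[
\Delta_a=\sum_{b\ne a}\min(e_b,\ell-e_a)-(\ell-e_a),
\qquad\text{with}\qquad\sum_{b\ne a}e_b>\ell-e_a.
\]
So $\Delta_a\ge0$, with equality if and only if $e_a=\ell$ or exactly one $b\ne a$ has $e_b>0$. In the latter case, exactly two indices have nonzero residue. A third index $a'$ then has $e_{a'}=0$, hence $d_{a'}>0$ and $\Delta_{a'}>0$. Consequently $\sum_ad_a\Delta_a=0$ if and only if $e_a=\ell$ whenever $d_a>0$. This is the congruence condition.

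\emph{The term $\Delta$.} The number $S$ counts the pairs $i<i'$ in $[1,M+\ell]$ with $i\equiv i'\pmod\ell$. Cut $[1,M+\ell]$ into consecutive intervals of sizes $e_1,\dots,e_c$, and let $U_1,\dots,U_c$ be their images in $\Z/\ell\Z$. Then $|U_a|=e_a$ and $S=\sum_{a<b}|U_a\cap U_b|$. Now $|U_a\cap U_b|\ge\epsilon_{ab}$, with equality if and only if $U_a$ and $U_b$ are disjoint or cover $\Z/\ell\Z$. So $\Delta\ge0$. Equality always holds for a pair involving an empty or a full arc. We may therefore keep only the arcs with $0<e_a<\ell$, which are still consecutive.

Suppose that $\Delta=0$, and that one of these arcs $U$ is disjoint from a second arc $U'$ and meets a third arc $U''$. Then $U\cup U''=\Z/\ell\Z$, so $U'\subseteq U''$. Thus $U'$ meets $U''$, and $U''=U'\cup U''=\Z/\ell\Z$, a contradiction. It follows that either all the arcs are pairwise disjoint, or any two of them meet and so cover the circle. In the first case $\sum e_a\le\ell$. In the second the complements are pairwise disjoint, so $\sum(\ell-e_a)\le\ell$.

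Conversely, the arcs are consecutive in one direction and their complements are consecutive in the other. So either inequality gives $\Delta=0$. Under the congruence condition, the indices with $0<e_a<\ell$ are exactly those with $n_a<\ell$.
\end{proof}

\begin{example}
Let $\ell=3$, $p=1$, $d=0$ and $N=6$, so that $q=t^{-4}$ and $\lambda=[2,2,2]$. The pattern $(2,2,2)$ is not covered by Theorem \ref{product}. It satisfies $\sum(\ell-n_a)=\ell$, and
\[
P_{222}([2]y_1+[2]y_2+[2]y_3)=K\prod_{a<b}(y_a-t^2y_b)(y_a-t^{-2}y_b).
\]
The pattern $(2,2,1,1)$ satisfies neither inequality, and its cofactor $G$ has degree $4$.
\end{example}

\section{Conclusion and perspectives}\label{concl}

\subsection{Third clustering property}

Let $m$ and $p$ be coprime, and let $\alpha=-m/p$. Put $(t,q)=(u^p,u^{-m})$ and let $u$ tend to $1$. If $(i,j)\notin\Z\cdot(p,m)$, then $(1-q^it^j)/(1-t)$ tends to $\alpha i+j\ne0$. By Lemma \ref{strip}, this applies to all the binomials in $H_\lambda$ and in \eqref{C} when $\lambda$ is admissible. Moreover, \eqref{C} has as many binomials in its numerator as in its denominator. So $P_\lambda$ tends to $P_\lambda^{(\alpha)}$, and Lemma \ref{strip} holds in the limit with a finite nonzero constant.

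For admissible $\lambda$, Theorem \ref{div} also passes to the limit, because $\prod R_{ab}$ has leading coefficient $1$. The proofs of Section \ref{fact} use only these two statements, and we obtain the following.

\begin{corollary}\label{jack}
Theorems \ref{all}, \ref{product} and \ref{classif} hold for $P^{(\alpha)}_\lambda$, with $[n]y$ replaced by $ny$ and each linear factor replaced by its value at $q=t=1$. In particular, the third clustering property \eqref{third} holds with $K\ne0$.
\end{corollary}

Indeed, \eqref{third} is the case $d_1=\dots=d_c=1$ of Theorem \ref{product}.

\begin{example}
In Example \ref{ex64}, the constants $C_1$ and $C_2$ tend to $3/5$ and $-1$. The integral form of the Jack polynomial is $J^{(-2)}_{64}=5760\,P^{(-2)}_{64}$. Hence
\[
J^{(-2)}_{64}(3y_1+3y_2+x)=-3456\,(y_1-y_2)^4(y_1-x)^3(y_2-x)^3,
\]
in agreement with the example computed in \cite[Section 3.3]{CDL}.
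\end{example}

\subsection{Exact orders of vanishing}

For Jack polynomials, the exponents are optimal for all admissible partitions, and not only for quasistaircases. In particular, the exponents in the first and second properties are exact.

\begin{theorem}
Let $\lambda\ne0$ be $(d,N)$-admissible, and let $\mathbf n$ be a pattern with $D=d$. The multiplicity of $y_a-y_b$ in $P^{(\alpha)}_\lambda(n_1y_1+\dots+n_cy_c)$ is exactly $\epsilon_{ab}\,(p(d_a+d_b+1)+1)$.
\end{theorem}

\begin{proof}
Put $\epsilon=\epsilon_{ab}$, $d'=d_a+d_b$, $L=p(d'+1)+1$ and $n=n_a+n_b$. The lower bound is in Corollary \ref{jack}. As in \eqref{two}, it suffices to prove the upper bound for $P^{(\alpha)}_\mu(n_ay_a+n_by_b)$, where $\mu$ has $\epsilon\le\ell$ nonzero parts, all at least $L$. We may assume $\epsilon\ge1$, so that $n=md'+\ell+\epsilon$. Let $\rho$ be the rectangle $[L^\epsilon]$.

We use the binomial formula of Okounkov and Olshanski \cite{OO}, which for generic $\alpha$ reads
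\[
P_\mu^{(\alpha)}(1+x_1,\dots,1+x_n)=\sum_{\nu\subseteq\mu}\frac{P^*_\nu(\mu)}{P^*_\nu(\nu)}\,\frac{P_\mu^{(\alpha)}(1^n)}{P_\nu^{(\alpha)}(1^n)}\,P^{(\alpha)}_\nu(x_1,\dots,x_n).
\]
Here $P^*_\nu(\nu)=\prod_{\square\in\nu}(\arm+1+\leg/\alpha)$. The shifted Jack polynomial is
\[
P^*_\nu(z)=\sum_T\psi_T\prod_{(i,j)\in\nu}\Big(z_{T(i,j)}-j+1+\frac{i-1}\alpha\Big),
\]
summed over the reverse tableaux of shape $\nu$, with the Jack limits of the weights of (M5).

All the partitions involved have at most $\ell$ rows. So none of their hook factors $\alpha\arm+\leg+1$ and $\alpha(\arm+1)+\leg$ vanishes at $\alpha=-m/p$. Hence $P_\nu^{(\alpha)}$ and $P^*_\nu(\mu)/P^*_\nu(\nu)$ are finite there. By (M3), the middle ratio is a finite nonzero multiple of
\[
\prod_{(i,j)\in\mu/\nu}\big(n-i+1+\alpha(j-1)\big).
\]
For $1\le i\le\epsilon$, the only vanishing factor is that of the cell $(\epsilon,L)$. So only the terms with $\nu\supseteq\rho$ survive, and the middle ratio is nonzero for $\nu=\rho$.

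There is only one reverse tableau of shape $\rho$ with entries at most $\epsilon$, and it gives
\[
P^*_\rho(\mu)=\prod_{i=1}^{\epsilon}\prod_{j=0}^{L-1}\Big(\mu_i-j-\frac{p(\epsilon-i)}m\Big).
\]
This is nonzero, because the factors with $i<\epsilon$ are not integers and those with $i=\epsilon$ are positive.

Finally, set $n_a$ of the $x_i$ equal to $z$ and the others equal to $0$. The coefficient of $z^{\epsilon L}$ is a nonzero multiple of $P^{(\alpha)}_\rho(1^{n_a})$. Since $\epsilon\le e_a$, this number is the constant of Lemma \ref{strip} for $\rho$ and a cluster of size $n_a$. So it is nonzero.
\end{proof}

\subsection{Further questions}

We have shown that the bound $w(\lambda)$ of Theorem \ref{multi} is attained for tame partitions, which include all those of \cite{BH2,BGS}. We do not know whether it is attained whenever $P_\lambda$ is defined. Outside the cases of Theorems \ref{product} and \ref{classif}, we know the degree and the leading coefficient of the cofactor $G$, but we give no closed formula for it. The nonsymmetric factorizations with several large clusters observed in \cite[Section 8.3]{CDL} are not treated here.

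\end{document}
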